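# Distinct Distances and Lattice Structure for Sets With Few Triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P\subset\mathbb R^2$ have $n$ points and at most $Mn^2$ congruence classes of triangles. We prove the following.

* $P$ determines at least $c(M)\,n/\sqrt{\log n}$ distinct distances. This is Erdős's distinct distances conjecture, in its exact form, for sets with few triangles.
* If $P$ determines $O(n/\sqrt{\log n})$ distances, then most of $P$ lies in few translates of a piece of an ideal lattice in a number field, and half of $P$ lies on parallel lines with $n^{1/2-o(1)}$ points each. Here $M$ may be as large as $\exp((\log n)^c)$.

Thus a positive answer to a question of Mansfield and Passant would settle Erdős's problems on the number of distances, on lattice structure, and (up to $o(1)$ in the exponent) on rich lines. The proof combines the Guth–Katz theorem with the geometry of numbers and a sieve.

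## 1. Introduction

Let $P$ be a set of $n$ points in the plane and let $D(P)$ be the number of nonzero distances it determines. The square grid has $D(P)\asymp n/\sqrt{\log n}$, and Erdős [2] believed that nothing does better.

**Conjecture 1.1** (Erdős). Every $P$ satisfies $D(P)\gg n/\sqrt{\log n}$.

Guth and Katz [5] proved $D(P)\gg n/\log n$. Call $P$ *near-optimal* if $D(P)=O(n/\sqrt{\log n})$. Erdős [3] also asked what extremal sets look like.

**Question 1.2** (Erdős). Does a near-optimal set have lattice structure? Must it have $cn^{1/2}$, or at least $n^\varepsilon$, points on a line?

The known lower bounds for the richest line are logarithmic. They go back to Szemerédi; see Lund, Sheffer and de Zeeuw [9], who also give a conditional lower bound for the number of rich lines. In the other direction, Sheffer, Zahl and de Zeeuw [14] showed that a near-optimal set has no very rich line or circle. Katz proposed to attack Question 1.2 by first finding additive structure, and Hanson [6] and others found some in Cartesian products.

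Mansfield and Passant [10] studied the set of triangle classes
$$T(P)=\{(|p-q|,|q-r|,|p-r|):p,q,r\in P\}.$$
Rudnev [12] had shown that $|T(P)|\gg n^2$, and $P$ is called *triangle-near-optimal* if $|T(P)|\le Mn^2$ with $M$ constant. Mansfield and Passant proved that such a set has $\Omega(n)$ points on a circle or $\Omega(n^\sigma)$ points on a line, where $\sigma>0$ depends on $M$. They asked the following.

**Question 1.3** (Mansfield–Passant). Is every near-optimal set triangle-near-optimal?

They observed that a positive answer gives a line with $n^\varepsilon$ points. We show that it gives much more, beginning with Conjecture 1.1 itself.

**Theorem 1.4.** For every $M$ there is $c(M)>0$ such that if $|T(P)|\le Mn^2$, then
$$D(P)\ge c(M)\,\frac{n}{\sqrt{\log n}}.$$

To describe the structure we must say what a lattice is. We identify $\mathbb R^2$ with $\mathbb C$. For a place $v$ of a number field, $|\cdot|_v$ is normalised so that the product formula holds. In particular it is the squared modulus at a complex place.

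**Definition 1.5.** Let $K\subset\mathbb C$ be a number field closed under complex conjugation, let $\mathfrak a$ be a fractional ideal, and let $e\in\mathbb C^\times$. A *box* is a set
$$\mathcal B=e\cdot\{\xi\in\mathfrak a:\ |\xi|_v\le\rho_v\text{ for all }v\mid\infty\}.$$
Its *degree* and *discriminant* are those of $K$. Its *volume* is $X=\prod_{v\mid\infty}\rho_v/\mathrm{Nm}\,\mathfrak a$.

For $K=\mathbb Q(i)$ a box is the part of a square lattice inside a disc. A box of degree $d$ and volume $X$ has at most $C^dX$ nonzero points (Lemma 5.1).

**Theorem 1.6.** There is an absolute constant $C$ such that the following holds for large $n$. Suppose $|T(P)|\le Mn^2$ with $M\ge2$, and put $B=(\log M+\log\log n)^C$. If $D(P)\le n/B$, then:

* At least $0.9n$ points of $P$ are covered by $e^B$ translates of one box. The box has degree $O((\log 2M)^4)$, discriminant at most $e^B$ in absolute value, and volume at most $e^Bn$.
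* At least $n/2$ points of $P$ lie on parallel lines that each contain at least $e^{-B}\sqrt n$ points of $P$.

Taking $M$ as large as the theorem allows, we see that a very weak form of Question 1.3 suffices for Question 1.2.

**Corollary 1.7.** There is $c>0$ such that every near-optimal set with $|T(P)|\le n^2\exp((\log n)^c)$ has $n^{1/2-o(1)}$ points on a line.

The grid shows that the exponent $1/2$ is best possible. Since $|T(P)|\le|P-P|^2$, these results apply to all sets with a small difference set. For subsets of the grid the method gives a bound that interpolates between Conjecture 1.1 and the Guth–Katz bound.

**Theorem 1.8.** If $P\subseteq\{1,\dots,N\}^2$ has $n\ge2$ points, then
$$D(P)\gg\frac{n}{\sqrt{\log n\cdot\log(2N^2/n)}}.$$

We do not answer Question 1.3, so we do not settle Conjecture 1.1 or Question 1.2 for arbitrary sets.

The proof has five steps.

* **Step 1** (Few triangles give few differences). Most of $P$ has small doubling, so it is covered by few translates of a progression.
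* **Step 2** (Few distances give many rich rotations). The Guth–Katz bound is nearly attained by the rotations of this progression. Stretching the progression cannot violate that bound, and this forces each rotation to act linearly on it.
* **Step 3** (Many rich rotations give a box). The rotations generate a number field. Four nearby rotations show that the progression is close to a box.
* **Step 4** (Structure in $P$). A box is covered by few parallel lines. For bounded $M$, one box contains almost all the points.
* **Step 5** (Boxes give many distances). Splitting into residue classes gives a recursion whose solution is $n/\sqrt{\log n}$.

Several ideas are borrowed. Step 1 follows [10]. In Step 3, the use of neighbouring slopes comes from Solymosi [15], and the height bound is of the kind used for sums of dilates by Krachun and Petrov [7] and Conlon and Lim [1]. Step 5 uses Gallagher's larger sieve [4] and a recursion in the manner of Levin and Fainleib [8]. Writing a squared distance as $z\bar z$ and comparing residue classes through the product formula is central to OpenAI's proof of the weak pinned distance conjecture [16].

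Throughout, $c$ and $C$ are positive absolute constants that may change from line to line. We use the Plünnecke–Ruzsa inequality, Ruzsa's covering lemma and basic geometry of numbers freely; see [17].

## 2. Few Triangles Give Few Differences

A *motion* is a map $g(z)=\theta z+\tau$ with $|\theta|=1$, and we call $\theta$ its *angle*. Its *richness* is $k_g=|P\cap g^{-1}P|$. Guth and Katz [5] proved that
$$|\{g:k_g\ge k\}|\ll n^3/k^2\qquad(k\ge2).\tag{2.1}$$
We quote two further results.

**Theorem 2.1** (Petridis, Roche-Newton, Rudnev, Warren [11]). Let $S$ be a finite set of motions. Suppose at most $V$ of them share an angle, and for all $\zeta,\zeta'\in\mathbb C$ at most $H$ of them send $\zeta$ to $\zeta'$. Then $g_1g_2^{-1}=g_3g_4^{-1}$ has $O(V^{1/2}|S|^{5/2}+H|S|^2)$ solutions in $S$.

**Theorem 2.2** ([14]). If $D(P)=o(n)$, then no circle contains $\Omega(n^{5/6})$ points of $P$.

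In particular, there is $c>0$ such that if $D(P)\le cn$, then no circle contains $n^{0.9}$ points.

**Proposition 2.3.** Suppose $|T(P)|\le Mn^2$ with $2\le M\le n^c$, and $D(P)\le cn$. Then some $A\subseteq P$ with $|A|\ge0.9n$ has $|A-A|\le M^C|A|$.

*Proof.* Ordered triples of distinct points of $P$ fall into at most $2Mn^2$ orbits under motions. So all but $n^3/1000$ of them are carried into $P^3$ by at least $n/(2000M)$ motions.

Let $\delta=c/M$ and $S=\{g:k_g\ge\delta n\}$. By (2.1), $|S|\ll n/\delta^2$, and the sum of $k_g^3$ over $3\le k_g<\delta n$ is $O(\delta n^4)$. By Markov's inequality, if $c$ is small then at least $0.99n^3$ triples are carried into $P^3$ by at least $\gamma n$ motions in $S$, where $\gamma=1/(4000M)$. Hence at least $0.99n^2$ ordered pairs are carried into $P^2$ by $\gamma n$ motions in $S$. Call these pairs *good*.

We claim that any $S'\subseteq S$ with $|S'|\ge\gamma n/2$ contains $n/M^C$ motions with a common angle. Put $P_g=P\cap g^{-1}P$. By Cauchy–Schwarz, at least $\delta^2|S'|^2/2$ pairs $g,h\in S'$ have $|P_g\cap P_h|\ge\delta^2n/2$. For these pairs $hg^{-1}$ has richness at least $\delta^2n/2$, so it takes $O(n/\delta^4)$ values. A second use of Cauchy–Schwarz gives at least $|S'|^3/M^C$ solutions to the equation in Theorem 2.1. Thus $V$ or $H$ is at least $n/M^C$.

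Suppose $n/M^C$ motions in $S'$ send $\zeta$ to $\zeta'$. Some $p\ne\zeta$ lies in $P_g$ for a proportion $\delta/2$ of them. Its images are distinct points of $P$ on a circle about $\zeta'$, contradicting Theorem 2.2. This proves the claim.

Removing such families repeatedly, we find $M^C$ angles that account for all but $\gamma n/2$ members of $S$. For each good pair $(p,q)$, one of these angles $\theta$ makes $\theta(p-q)$ a difference of at least $n/M^C$ pairs in $P$. There are at most $M^Cn$ such popular differences. So the differences of good pairs lie in a set $\Delta$ of size at most $M^Cn$.

Let $A$ be the set of $p$ lying in at least $2n/3$ good pairs $(p,q)$. Then $|A|\ge0.9n$. Each element of $A-A$ has at least $n/3$ representations as a difference in $\Delta$, so $|A-A|\le3|\Delta|^2/n$. ∎

## 3. Few Distances Give Many Rich Rotations

In this section and the next, $A\subset\mathbb C$ has $n$ points and $|A-A|\le\sigma n$. With $C_0$ a large absolute constant, put
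$$\Lambda=C_0(\log2\sigma)^4+\log\log n,\qquad L=\exp(\Lambda^4).$$
We write $X\lesssim Y$ for $X\le e^{O(\Lambda^2)}Y$. For a lattice $W$ in a Euclidean space, $v(W)$ is the reciprocal of its covolume in its span.

**Proposition 3.1.** Suppose $D(A)\le n/\Lambda^{21}$. Then there are a subgroup $\Gamma\subset\mathbb C$ of rank $r\ll(\log2\sigma)^4$, a Euclidean norm on $\Gamma\otimes\mathbb R$, and a set $\Theta$ of angles, such that:

1. $A$ is covered by $\exp(\Lambda^7)$ translates of $\{x\in\Gamma:\|x\|\le1\}$, and $v(\Gamma)\le\exp(\Lambda^9)n$.
2. $|\Theta|\ge\exp(\Lambda^{18})$.
3. For each $\theta\in\Theta$, the graph $\{(x,\theta x)\}$ contains a lattice $W_\theta\subset\Gamma^2$ of rank $r$ with $v(W_\theta)\ge v(\Gamma)/(L^2|\Theta|)$.

The proof plays the hypothesis against an upper bound for the number of rich rotations, which we establish first.

### 3.1. Counting Rich Rotations

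We need the general form of the Guth–Katz theorem [5, Theorem 4.5]. Given $m$ lines in $\mathbb R^3$, at most $b$ in any plane, and $k\ge3$, the number of points on at least $k$ lines is
$$O(m^{3/2}k^{-2}+mbk^{-3}+mk^{-1}).$$
The points on more than $2\sqrt m$ lines carry $O(m)$ incidences in all. Summing dyadically, the points on at least $k$ lines therefore carry $O(m^{3/2}/k+mb/k^2+m)$ incidences.

**Lemma 3.2.** Let $R\subset\mathbb C^2$ be finite, with $0\in R$ and $|R+R|\le\beta|R|$. Let $\Theta$ be a set of angles $\theta\ne1$ for which the line $y=\theta x$ contains at least $k\ge3$ points of $R$. If $R+R$ has at most $k\sqrt{|R|}$ distinct first coordinates, then
$$|\Theta|\ll\beta^{3/2}\big(\sqrt{|R|}/k+1\big).$$

*Proof.* As in [5], the non-translations sending $p$ to $q$ form a line $\ell_{pq}$ in $\mathbb R^3$, and for fixed $p$ these lines are pairwise skew. Take the lines $\ell_{pq}$ with $(p,q)\in R+R$. At most $k\sqrt{|R|}$ lie in a plane.

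For $\theta\in\Theta$ and $(p,q)\in R$, the motion of angle $\theta$ sending $p$ to $q$ lies on $\ell_{p+x,\,q+\theta x}$ whenever $(x,\theta x)\in R$. So the points on at least $k$ lines carry at least $|\Theta||R|$ incidences. Compare this with the upper bound above. ∎

### 3.2. Progressions

A *progression* of rank $r\le\Lambda$ consists of a lattice $\Gamma$ in an $r$-dimensional Euclidean space, spanned by its vectors of norm at most $1$, and a homomorphism $\phi:\Gamma\to\mathbb C$. Write
$$Q(t)=\{\phi(x):x\in\Gamma,\ \|x\|\le t\},\qquad Q=Q(1).$$
The progression is *proper* if $\ker\phi$ has no nonzero vector of norm at most $4$.

We use two standard facts. For $u\ge1$, the set $Q(ut)$ is covered by $(Cu)^r$ translates of $Q(t)$. A lattice $W$ of rank $j\le2\Lambda$ has $\gtrsim t^jv(W)$ points of norm at most $t$, and has $\lesssim t^jv(W)$ such points if they span. In particular $v(\Gamma)\lesssim|Q|\lesssim v(\Gamma)$ for a proper progression.

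Lemma 3.2 with $R=Q(t)\times Q(t)$ shows the following for any progression, whenever $k,|\Theta|\ge\exp(\Lambda^3)$:
$$|Q(t)\cap\theta^{-1}Q(t)|\ge k\ \text{ for all }\theta\in\Theta\quad\Longrightarrow\quad|\Theta|k\lesssim|Q(t)|.\tag{3.1}$$

If a progression is not proper, project $\Gamma$ orthogonally along a primitive kernel vector of norm at most $4$. The rank drops, and the new set $Q$ lies between the old $Q$ and $Q(3)$. Repeating this, we obtain a proper progression with set $Q'\supseteq Q$ and $|Q'|\lesssim|Q|$. We call this *making it proper*.

Finally, Sanders [13, Theorem 1.4] proved a quantitative Freiman theorem for convex progressions. Together with John's theorem, it gives a progression of rank $O((\log2\sigma)^4)$ with $|Q|\lesssim n$, such that $e^\Lambda$ translates of $Q$ cover $A$.

### 3.3. Proof of Proposition 3.1

**A first supply of rotations.** Let $k_g$ now denote richness with respect to $A$. By Cauchy–Schwarz,
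$$\sum_gk_g(k_g-1)\gg n^4/D(A)\ge\Lambda^{21}n^3.$$
By (2.1), the motions with $k_g<\exp(\Lambda^{20})$ or $k_g>n\exp(-\Lambda^{20})$ contribute $O(\Lambda^{20}n^3)$. So some intermediate range $k_0\le k_g<2k_0$ contributes at least $n^3/\log n$. The motions of a fixed angle have $\sum k_g=n^2$. Hence $\gg n/(k_0\log n)$ angles occur in this range.

Each such motion sends $k_0e^{-2\Lambda}$ points of one translate of $Q$ into another translate. Its angle therefore satisfies $|Q(2)\cap\theta^{-1}Q(2)|\ge k_0e^{-2\Lambda}$. Rescale, make the progression proper, and discard $\theta=1$. We obtain $\Theta$ and $k$ with $k,|\Theta|\ge\exp(\Lambda^{19})$ and
$$|Q\cap\theta^{-1}Q|\ge k\quad(\theta\in\Theta),\qquad|\Theta|k\ge|Q|/L.\tag{3.2}$$
At this stage the last inequality holds with $e^{O(\Lambda^2)}$ in place of $L$.

**Matching the ranks.** Put $Z=\exp(\Lambda^6)$. We modify the progression at most $\Lambda$ times. Each modification lowers the rank and loses $e^{O(\Lambda^2)}$ in the last inequality of (3.2), so (3.2) persists.

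Let $W_\theta\subset\Gamma^2$ be generated by the pairs $(x,y)$ with $\|x\|,\|y\|\le1$ and $\phi(y)=\theta\phi(x)$. Then $v(W_\theta)\gtrsim k$. Shrinking $\Theta$ by a factor of at most $2\Lambda$, we may assume that all $W_\theta$ have the same rank $j$. If $\phi$ is injective on the ball of radius $t$, then
$$|Q(t)\cap\theta^{-1}Q(t)|\gtrsim t^jk.$$
If that ball also spans, then $|Q(t)|\lesssim t^r|Q|$. In this case (3.1) and (3.2) give
$$t^{j-r}\lesssim L\qquad\text{provided }t\ge L^{-2}.\tag{3.3}$$
There are three cases.

* *$j<r$.* Let $\mu\le1$ be the least radius of a ball whose lattice points span. Applying (3.3) with $t=\max(\mu,L^{-2})$ gives $\mu>L^{-2}$. Pass to the lattice generated by the vectors of norm at most $\mu/2$, rescaled so that the new $Q$ is $Q(\mu/2)$. The rank drops. The new $Q$ has size $\lesssim\mu^r|Q|$ and the new $k$ is $\gtrsim\mu^jk$.
* *$j\ge r$, and the shortest nonzero kernel vector has norm $4t\le4Z$.* Rescale so that the new $Q$ is $Q(t)$, and make the progression proper. The rank drops. The new $Q$ has size $\lesssim t^r|Q|$ and the new $k$ is $\gtrsim t^jk$.
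* *$j\ge r$, and no nonzero kernel vector has norm at most $4Z$.* Then (3.3) with $t=Z$ gives $j=r$, and we stop.

Over the whole process $k$ and $|\Theta|$ shrink by at most $\exp(O(\Lambda^6))$. The number of translates needed to cover $A$ grows by at most $\exp(O(\Lambda^6))$, and $|Q|$ grows by at most $\exp(O(\Lambda^8))$. This gives properties 1–3, provided we can identify $\Gamma$ with $\phi(\Gamma)$.

**The map $\phi$ is injective.** Suppose $\mathcal N=\ker\phi$ has rank $r_1\ge1$, and let $\nu>4Z$ be the norm of its shortest nonzero vector. The map $(x,y)\mapsto\phi(x)$ sends $W_\theta$ into a group of rank $r-r_1$. So $W_\theta\cap\mathcal N^2$ has rank at least $r_1$.

Define a new norm by contracting the span of $\mathcal N$ by the factor $t=\nu L^2$, leaving its orthogonal complement unchanged. Let $Q'$ be the resulting set. Then $v(\Gamma)$ grows by $t^{r_1}$, and each $v(W_\theta)$ grows by at least $t^{r_1}$. Every element of $Q'$ has at least $L^2$ preimages of new norm at most $2$, so
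$$|Q'|\lesssim t^{r_1}|Q|/L^2.$$
If $W_\theta\cap\mathcal N^2$ has no nonzero vector of new norm at most $2$, then $|Q'\cap\theta^{-1}Q'|\gtrsim t^{r_1}k$. By (3.1) and (3.2), this cannot happen for half of $\Theta$.

So half of the $W_\theta$ contain a nonzero vector of $\mathcal N^2$ of old norm at most $2\nu L^2$. There are at most $(CL^2)^{2r}=\exp(O(\Lambda^5))$ such vectors. Hence one vector $w\neq0$ lies in $W_\theta$ for all $\theta$ in a set $\Theta'$ with $|\Theta'|\ge|\Theta|\exp(-O(\Lambda^5))$.

Return to the old norm on $\Gamma^2$, and contract only the line $\mathbb Rw$, by the factor $Z$. The map $\phi\times\phi$ is injective on the lattice points of the new unit ball. Let $R$ be their image. Then
$$Z|Q|^2\lesssim|R|\lesssim Z|Q|^2,\qquad|R+R|\lesssim|R|,$$
and each line $y=\theta x$ with $\theta\in\Theta'$ contains $\gtrsim Zk$ points of $R$. The first coordinates of $R+R$ lie in $Q(2Z)$, which has size $\lesssim Z^r|Q|$. Since $k\ge\exp(\Lambda^{18})$, Lemma 3.2 applies and gives
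$$|\Theta'|\lesssim\frac{|Q|}{\sqrt Z\,k}+1\le\frac{L|\Theta|}{\sqrt Z}+1.$$
This contradicts the lower bound for $|\Theta'|$. ∎

## 4. Many Rich Rotations Give a Box

**Proposition 4.1.** If $D(A)\le n/\Lambda^{21}$, then $A$ is covered by $\exp(\Lambda^{10})$ translates of a box over a non-real field. The box has degree $O((\log2\sigma)^4)$, discriminant at most $\exp(\Lambda^{10})$ in absolute value, and volume at most $\exp(\Lambda^{10})n$.

We work with the data of Proposition 3.1 and put $G=L^2|\Theta|$.

For $\xi$ in a number field $K$ of degree $d$, write $H(\xi)=\prod_v\max(1,|\xi|_v)$. This is the Mahler measure of the minimal polynomial of $\xi$, raised to the power $[K:\mathbb Q(\xi)]$. If $K\subset\mathbb C$ is not real, let $v_0$ be the complex place given by the inclusion. The product formula gives, for $\theta\ne\theta'$,
$$|\theta-\theta'|^2\ge\frac{2^{-d}}{H(\theta)H(\theta')}.\tag{4.1}$$

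### 4.1. Finding the Field

Let $U=\mathbb Q\Gamma$. Since $W_\theta$ has rank $r$, we have $\theta U=U$ for each $\theta\in\Theta$. So $K=\mathbb Q(\Theta)$ is a number field and $U$ is a $K$-vector space, of dimension $s$ say. The field is non-real, and it is closed under conjugation because $\bar\theta=1/\theta$.

Take a basis $(x_i,\theta x_i)$ of $W_\theta$, and let $f(X)$ be the determinant of the vectors $Xx_i-\theta x_i$ in a basis of $\Gamma$. This is an integer polynomial, and it is a nonzero multiple of the characteristic polynomial of $\theta$ on $U$. For $|X|=1$ the map $(x,y)\mapsto Xx-y$ has norm $\sqrt2$, so
$$|f(X)|\le2^{r/2}v(\Gamma)/v(W_\theta)\le2^{r/2}G.$$
Taking Mahler measures gives $H(\theta)^s\le2^{r/2}G$.

By (4.1), the points of $\Theta$ are $2^{-r}G^{-1/s}$-separated on the unit circle. Since $|\Theta|=G/L^2$ and $G\ge\exp(\Lambda^{18})$, this forces $s=1$. After a similarity we may assume that $U=K$, so $K$ has degree $r$.

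### 4.2. Four Rotations

Put $N=L^{30}$ and $\epsilon=N/G$. By the separation, at least half of $\Theta$ is at distance at least $L^{-3}$ from $\pm1$. So some arc of length $\epsilon$ contains $\gg N/L^2$ such angles. List them in order.

Choose neighbours $\theta_1,\theta_2$ in the first third of the list, and neighbours $\theta_3,\theta_4$ in the last third, each pair at distance $O(L^2/G)$. The middle third keeps the two pairs at distance $\gg2^{-r}N/(L^2G)$. The cross-ratio
$$\lambda=\frac{(\theta_1-\theta_2)(\theta_3-\theta_4)}{(\theta_1-\theta_3)(\theta_2-\theta_4)}$$
is therefore a real number with $0<|\lambda|\le N^{-3/2}$.

At $v_0$, the numerator and denominator have $|\cdot|_{v_0}\le\epsilon^4$. Estimating the other places trivially,
$$H(\lambda)\le4^r\epsilon^4\prod_iH(\theta_i)\le16^rN^4<N^{9/2}.$$
On the other hand, $H(\lambda)\ge|\lambda|^{-[K:\mathbb Q(\lambda)]}$. Hence $F=\mathbb Q(\lambda)$ has index two in $K$, and $F=K\cap\mathbb R$.

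The numbers $I_{ij}=(\theta_i+\theta_j)/(\theta_i-\theta_j)$ are purely imaginary, and
$$I_{12}I_{23}+I_{23}I_{31}+I_{31}I_{12}=-1.\tag{4.2}$$
Write $K_{\mathbb R}=K\otimes\mathbb R=\Gamma\otimes\mathbb R$, and let $\phi:K_{\mathbb R}\to\mathbb C$ be the coordinate at $v_0$. Let $\rho$ be the maximum of $|\phi|$ on the unit ball, and define
$$\|y\|_*^2=\|y\|^2+(\epsilon\rho)^{-2}|\phi(y)|^2.$$

**Lemma 4.2.** There is a positive integer $m\le N^C$ such that $m\lambda$ and all the $mI_{ij}$ map $\Gamma$ into itself. Moreover, for $y\in K_{\mathbb R}$,
$$\|\lambda y\|_*\le N^C\|y\|_*,\qquad\|I_{ij}y\|\le N^C\|y\|_*.$$

*Proof.* Give $K_{\mathbb R}^2$ the norm
$$\|(x,y)\|_*^2=\|x\|^2+\|y\|^2+\epsilon^{-2}|\psi(x,y)|^2,\qquad\psi(x,y)=\frac{\phi(y)-\theta_1\phi(x)}{\rho},$$
and let $v_*$ denote reciprocal covolume in this norm.

Take a unit vector $x_0$ with $|\phi(x_0)|=\rho$. The images of $(x_0,0)$ and $(0,x_0)$ show that $\psi$ has Jacobian at least $|\mathrm{Im}\,\theta_1|\ge L^{-3}/2$. Hence
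$$v_*(\Gamma^2)\le2L^3\epsilon^2v(\Gamma)^2.$$
On $W_i=W_{\theta_i}$ we have $|\psi|\le\epsilon\|x\|$, so $v_*(W_i)\ge2^{-r/2}v(\Gamma)/G$.

For $i\ne j$, the lattices $W_i$ and $W_j$ span complementary subspaces. If $\alpha_1,\dots,\alpha_r$ are the principal angles between them, then
$$\frac{[\Gamma^2:W_i+W_j]}{\prod_l\sin\alpha_l}=\frac{v_*(\Gamma^2)}{v_*(W_i)v_*(W_j)}\le2^{r+1}L^3N^2\le N^3.$$
So the projection $\pi_{ij}$ onto the span of $W_i$ along that of $W_j$ has norm at most $N^3$. It also preserves $\Gamma^2$ after multiplication by the index, which is at most $N^3$. Explicitly,
$$\pi_{ij}(x,y)=\frac{y-\theta_jx}{\theta_i-\theta_j}\,(1,\theta_i).$$
The second coordinate of $\pi_{ij}(0,y)$ is $\tfrac12(1+I_{ij})y$, and a calculation shows that $(\pi_{13}-\pi_{24})^2$ is multiplication by $\lambda$. Restricting to the vectors $(0,y)$ gives the lemma. ∎

### 4.3. Proof of Proposition 4.1

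Let $Y$ denote any quantity of the form $N^{O(r^2)}$. By Lemma 4.2, $m\lambda$ and the $mI_{ij}$ are algebraic integers, and the conjugates of $\lambda$ have modulus at most $N^C$. So the discriminant $\Delta_0$ of $m\lambda$ is a nonzero integer with $|\Delta_0|\le Y$.

Extend conjugation linearly to $K_{\mathbb R}$. Its fixed algebra is $F_{\mathbb R}=F\otimes\mathbb R$. By (4.2),
$$2\xi=(\xi+\bar\xi)-\sum_{\rm cyclic}\big[(\xi-\bar\xi)I_{12}\big]I_{23}\qquad(\xi\in K_{\mathbb R}),\tag{4.3}$$
where $\xi+\bar\xi$ and the square brackets lie in $F_{\mathbb R}$.

*Finite places.* We have $\Delta_0\mathcal O_F\subseteq\mathbb Z[m\lambda]$, so $\Delta_0\mathcal O_F$ preserves $\Gamma$. By (4.3), so does $2m^2\Delta_0\mathcal O_K$. Thus the fractional ideal $\mathfrak a=\mathcal O_K\Gamma$ contains $\Gamma$ with index at most $Y^r$.

The relative different of $K/F$ divides each $2mI_{ij}$, as this is the difference between an algebraic integer and its conjugate. By (4.2), its square divides $4m^2$. Hence the discriminant of $K$ satisfies $|\Delta_K|\le Y$.

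*Infinite places.* We show that any $\xi\in K_{\mathbb R}$ with all coordinates of modulus at most $1$ acts with operator norm at most $Y$ for $\|\cdot\|$.

By Lagrange interpolation, an element of $F_{\mathbb R}$ with coordinates of modulus at most $1$ is a real polynomial in $\lambda$ of degree less than $r$, with coefficients at most $Y$. It therefore acts with norm at most $Y$ for $\|\cdot\|_*$.

The two norms agree on $\ker\phi$, which is the sum of the completions at the infinite places other than $v_0$. So each $I_{ij}$ has norm at most $N^C$ there, and its coordinates at those places have modulus at most $N^C$. Now (4.3) shows that $\xi$ acts with norm at most $Y$ on $\ker\phi$.

Let $e_0\in F_{\mathbb R}$ be the idempotent of $v_0$. For every $y$,
$$\|I_{12}e_0y\|\le Y\|y\|_*\le2Y\epsilon^{-1}\|y\|.$$
At $v_0$, the number $I_{12}$ is purely imaginary with modulus at least $1/\epsilon$. So $ie_0$ has norm at most $Y$ for $\|\cdot\|$, and hence so does $e_0=-(ie_0)^2$. This proves the assertion about $\xi$.

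*The box.* Let $\rho_v$ be the maximum of $|\cdot|_v$ on the unit ball. The box defined by $\mathfrak a$ and the $\rho_v$ contains every point of $\Gamma$ of norm at most $1$. By the assertion just proved, the region $\{|y|_v\le\rho_v\text{ for all }v\mid\infty\}$ lies in the ball of radius $Y$. If $X$ is the volume of the box, then the measure of this region divided by the covolume of $\mathfrak a$ is at least $X/\sqrt{|\Delta_K|}$. Therefore
$$X\le Y^rv(\Gamma)\le\exp(O(\Lambda^7))\,v(\Gamma)\le\exp(\Lambda^{10})\,n.\qquad∎$$

## 5. Structure in $P$

### 5.1. Line Structure

For a box $\mathcal B$, let $\mathcal B[u]$ be the box obtained by dilating each Archimedean disc or interval by $u$. At a finite place put $\rho_{\mathfrak p}=\mathrm{Nm}\,\mathfrak p^{-\mathrm{ord}_{\mathfrak p}\mathfrak a}$. Then $\mathcal B$ is defined by $|\xi|_v\le\rho_v$ for all $v$, and its volume is $\prod_v\rho_v$.

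**Lemma 5.1.** Let $\mathcal B$ be a box of degree $d$, volume $X$ and discriminant $\Delta$.

(a) For $u\ge1$, it splits into $(Cu)^d$ parts, each with its differences in $\mathcal B[1/u]$.

(b) It has at most $C^dX$ nonzero points, and none if $X<1$.

(c) If it shares a nonzero point with another box, then their intersection is a box over the intersection of their fields, of volume at most $X$.

(d) If $X\ge1$, it is covered by $C^d|\Delta|^{1/4}\sqrt X$ parallel lines.

*Proof.* For (a), cut each disc or interval into small pieces. The second part of (b) is the product formula, and the first part follows from (a) with $u=2X^{1/d}$.

For (c), use the common point as $e$ in both boxes. This does not change their volumes. The elements of a subfield $K'$ that lie in $\mathcal B$ form a box over $K'$ of volume at most $X^{1/[K:K']}$, and here $X\geq1$. Intersecting with the second box can only decrease the radii.

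For (d), we may assume that $K$ is not real and $e=1$. By Minkowski's theorem, $\mathcal B[u]$ contains some $\eta\ne0$, where $u^dX=\sqrt{|\Delta|}$. The lines parallel to $\eta$ are the level sets of $\xi\mapsto\xi\bar\eta-\bar\xi\eta$. On $\mathcal B$ this map takes purely imaginary values in a box of volume $2^d\sqrt{|\Delta|}X$. Dividing by one nonzero value puts them in $K\cap\mathbb R$, and so in a box over that field of volume at most $(2^d\sqrt{|\Delta|}X)^{1/2}$. Now apply (b). ∎

*Proof of Theorem 1.6.* Since $D(P)\gg n/\log n$, the hypothesis forces $M=n^{o(1)}$. So Proposition 2.3 applies and gives a set $A$. Proposition 4.1 applied to $A$ gives the first conclusion. By Lemma 5.1(d), after enlarging $C$, the set $A$ is covered by $0.4\,e^B\sqrt n$ parallel lines. The lines with fewer than $e^{-B}\sqrt n$ points hold at most $0.4n$ points in total. This gives the second conclusion. ∎

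Corollary 1.7 follows, since $B\le(\log n)^{1/3}$ when $M=\exp((\log n)^c)$ and $c$ is small.

### 5.2. A Single Box

To count distances we need one box in place of many translates.

**Proposition 5.2.** Fix $\sigma$. Let $A$ have $n$ points, with $n$ large in terms of $\sigma$. Suppose $|A-A|\le\sigma n$ and $D(A)\le n/(\log n)^{1/4}$. Then some $A'\subseteq A$ with $|A'|\ge(1-(\log n)^{-1/9})n$ has all its differences in a box of degree $O_\sigma(1)$ and volume at most $n\exp((\log\log n)^C)$.

*Proof.* Put $B=2\Lambda^{10}$. Apply Proposition 4.1 and dilate the box by $4$, calling the result $\mathcal B$. We may assume $e=1$. Then $\mathcal B$ has volume $X\le e^Bn$, and $A$ splits into at most $e^B$ classes with the following property: if $a,a_1$ share a class and $b,b_1$ share a class, then $(a-b)-(a_1-b_1)\in\mathcal B$.

Define the *excess* of $z\in K$ to be $\prod_v\max(1,|z|_v/\rho_v)$. If $z\notin K$, its excess is infinite. Call a pair $(a,b)$ *far* if $a-b$ has excess greater than $\exp(B^2)$. We show that there are $O(B^2n^3)$ quadruples with $|a-b|=|a'-b'|\neq0$ and $(a,b)$ far.

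Each quadruple determines a motion $g$. By (2.1), those with $k_g<\exp(B^2)$ or $k_g>n\exp(-B^2)$ contribute $O(B^2n^3)$. Fix an intermediate range $k\le k_g<2k$, and fix the classes of the four points. Let $\Theta$ be the set of angles that occur, and put $G=e^{4B}n/k$.

For $\theta\in\Theta$, the set $\mathcal B\cap\theta^{-1}\mathcal B$ has at least $ke^{-2B}$ points. So $\theta\in K$, and this set is a box of volume $X/H(\theta)$. Lemma 5.1(b) gives $H(\theta)\le G$.

We claim that $|\Theta|\le Ge^{-10B}$. Take one of the quadruples and put $t=a-b$ and $t'=a'-b'$. Each $\theta\in\Theta$ satisfies $\theta(t+\beta)=t'+\beta'$ for some $\beta,\beta'\in\mathcal B$. Subtracting two such equations shows that $t\in K$ and
$$\max(1,|t|_v/\rho_v)\le c_v\,\frac{\max(1,|\theta|_v)\max(1,|\theta'|_v)}{|\theta-\theta'|_v}\tag{5.1}$$
for distinct $\theta,\theta'\in\Theta$. Here $c_v$ is $1$, $4$ or $16$ according as $v$ is finite, real or complex.

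If the claim fails, some pair has $|\theta-\theta'|\le7e^{10B}/G$. For this pair, the product of (5.1) over $v\ne v_0$ is at most
$$4^dG^2|\theta-\theta'|^2\ll4^de^{20B}.$$
By (4.1), some pair also has $|\theta-\theta'|\gg2^{-d}e^{-10B}$. For that pair, (5.1) at $v_0$ is $O(4^de^{20B})$. So $t$ has excess at most $e^{41B}$, although $(a,b)$ is far. This proves the claim.

Each angle accounts for at most $2kn^2$ quadruples. Summing over the $e^{4B}$ choices of classes and the $O(\log n)$ ranges gives $O(n^3)$, which proves the bound on quadruples.

By Cauchy–Schwarz, there are $O(Bn^2(\log n)^{-1/8})$ far pairs. So we can choose $a_0\in A$ such that $A'=\{a:(a,a_0)\text{ is not far}\}$ has the required size.

It remains to put $A'-a_0$ in a box. Starting from $\mathfrak a$, adjoin elements $z_1,\dots,z_j$ of $A'-a_0$, each outside the fractional ideal generated so far, until none is left. The $2^j$ subset sums of the $z_i$ are distinct modulo $\mathfrak a$, and $A-A$ has at least $ne^{-B}$ elements in $\mathfrak a$. So the $(j+1)$-fold sumset of $A-A$ has at least $2^jne^{-B}$ elements. By Ruzsa's covering lemma it has at most $(j+1)^{O_\sigma(1)}n$ elements. Hence $j=O_\sigma(B)$.

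Each $z_i$ enlarges the ideal by index at most $\exp(B^2)$, and each Archimedean radius needs to grow by a factor of at most $\exp(B^2)$. Dilating by $2$, we obtain a box of volume $n\exp(O_\sigma(B^3))$ that contains $A'-A'$. ∎

## 6. Boxes Give Many Distances

Fix a finite set $A\subset\mathbb C$. For a box $\mathcal B$, define:

* $s(\mathcal B)$, the largest size of a set $E\subseteq A$ with $E-E\subseteq\mathcal B$;
* $\mathcal D(\mathcal B)$, the number of nonzero lengths of elements of $(A-A)\cap\mathcal B$.

For an integral ideal $\mathfrak q$, let $\mathcal B\mathfrak q$ be the box with $\mathfrak a$ replaced by $\mathfrak a\mathfrak q$.

### 6.1. The Recursion

**Lemma 6.1.** Let $\mathcal B$ have degree $d$ and volume $e^x$, with $s=s(\mathcal B)\ge2$. Let $B\ge\max(d,\,x-\log s)$. Suppose $f$ is positive and non-increasing on $(0,\infty)$, and
$$\mathcal D(\mathcal B\mathfrak q)\ge s(\mathcal B\mathfrak q)\,f(\log s(\mathcal B\mathfrak q))$$
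for every prime power $\mathfrak q$ with $s(\mathcal B\mathfrak q)\ge2$. If $x\geq CB$, then
$$\mathcal D(\mathcal B)\ge\frac{s}{2x}\int_{CB}^xf(y)\,dy.$$

*Proof.* Assume $e=1$. For a prime power $\mathfrak q=\mathfrak p^j$ with $j\ge1$, put $w_{\mathfrak q}=\log\mathrm{Nm}\,\mathfrak p$.

If $0\ne z\in\mathcal B$, then $z\bar z(\mathfrak a\bar{\mathfrak a})^{-1}$ is an integral ideal of norm at most $e^{2x}$. It is divisible by $\mathfrak q$ whenever $|z|$ is also the length of an element of $\mathcal B\mathfrak q$. Summing over lengths gives
$$\sum_{\mathfrak q}w_{\mathfrak q}\,\mathcal D(\mathcal B\mathfrak q)\le2x\,\mathcal D(\mathcal B).\tag{6.1}$$

Let $E$ attain $s$. Let $o_{\mathfrak q}$ be the probability that a random pair of distinct points of $E$ is congruent modulo $\mathfrak a\mathfrak q$. The largest residue class shows that $s(\mathcal B\mathfrak q)\ge o_{\mathfrak q}s$. If $o_{\mathfrak q}>0$, then Lemma 5.1(b) gives $2\le s(\mathcal B\mathfrak q)\le e^{x+Cd}/\mathrm{Nm}\,\mathfrak q$. So (6.1) gives
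$$2x\,\mathcal D(\mathcal B)\ge s\int f(x-t+Cd)\,dW(t),\qquad W(t)=\sum_{\mathrm{Nm}\,\mathfrak q\le e^t}w_{\mathfrak q}o_{\mathfrak q}.$$
The integrand is non-decreasing in $t$. The lemma therefore follows from the two estimates
$$W(\infty)\ge x-CB,\qquad W(t)\le t+CB\quad(t\ge0).\tag{6.2}$$

For $0\ne z\in\mathcal B$, put $U(z)=\prod_{v\mid\infty}\rho_v/|z|_v\ge1$. Taking the norm of $z\mathfrak a^{-1}$ gives
$$\sum_{\mathfrak q:\ z\in\mathcal B\mathfrak q}w_{\mathfrak q}=x-\log U(z)\le x.\tag{6.3}$$
Split each $|z|_v$ dyadically and apply Lemma 5.1(b) to the resulting smaller boxes. This gives $\sum_zU(z)^{1/2}\le C^de^x$. Each $z$ is the difference of at most $s$ pairs in $E$. So the mean of $U^{1/2}$ over differences of distinct points of $E$ is at most $e^{CB}$. By Jensen's inequality the mean of $\log U$ is $O(B)$, and the first estimate follows from (6.3).

For the second, put $x'=t+C_1B$ with $C_1$ a large constant. Since $W\le x$, we may assume that $x'\le x$. By Lemma 5.1(a), $E$ splits into $J\le C^de^{x-x'}$ parts $E_i$, each with its differences in a box of volume $e^{x'}$ with the same ideal $\mathfrak a$. Cauchy–Schwarz in each residue class gives
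$$o_{\mathfrak q}\le\sum_i\frac{|E_i|}{s}\cdot\frac{|\{(a,b)\in E_i^2:a-b\in\mathfrak a\mathfrak q\}|}{|E_i|^2}.$$
Multiply by $w_{\mathfrak q}$ and sum over $\mathrm{Nm}\,\mathfrak q\le e^t$. By (6.3) for the smaller box, the pairs with $a\ne b$ contribute at most $x'$. Chebyshev's bound gives $\sum w_{\mathfrak q}\le Cde^t$ over this range. So the pairs with $a=b$ contribute at most $Cde^tJ/s$, which is at most $1$ when $C_1$ is large. This proves (6.2). ∎

The factor $2$ in (6.1) is the source of the square root, since $f(y)=y^{-1/2}$ solves $2xf(x)=\int_0^xf$. Adding a slightly smaller power of $y$ to $f$ will absorb the error terms.

### 6.2. Proof of Theorem 1.4

All implied constants in this proof may depend on $M$. We may assume that $M\ge2$, that $n$ is large, and that $D(P)\le n/(2(\log n)^{1/4})$. Take $A$ from Proposition 2.3, with $|A-A|\le\sigma|A|$. Proposition 5.2 gives a box $\mathcal B_0$ of degree $d_0=O(1)$ with $s(\mathcal B_0)\ge n/2$.

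Put $f(y)=y^{-1/2}+y^{-11/20}$, and let
$$\kappa=\min\frac{\mathcal D(\mathcal B)}{s(\mathcal B)\,f(\log s(\mathcal B))},$$
the minimum being over all boxes of degree at most $d_0$ with $s(\mathcal B)\ge2$. The ratio takes finitely many values, so the minimum is attained. It suffices to prove $\kappa\gg1$, because then $D(P)\ge\mathcal D(\mathcal B_0)\gg n/\sqrt{\log n}$.

Let $\mathcal B$ attain $\kappa$, let $E$ attain $s=s(\mathcal B)$, and put $y=\log s$. If $y$ is bounded, or if $\mathcal D(\mathcal B)\ge s/y^{1/4}$, then $\kappa\gg1$. So suppose that $y$ is large and $D(E)\le\mathcal D(\mathcal B)<s/y^{1/4}$.

The set $E$ has bounded doubling. To see this, take a maximal $S\subseteq A$ whose nonzero differences lie outside $\mathcal B[2]$. The sets $a+(E-E)$ for $a\in S$ are disjoint subsets of $A+A-A$, so $|S||E-E|\le\sigma^3|A|$. Also $A\subseteq S+\mathcal B[2]$, so Lemma 5.1(a) gives $|A|\le C^{d_0}|S|s$. Hence $|E-E|\ll s$.

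Apply Proposition 5.2 to $E$, and intersect the resulting box with $\mathcal B$. By Lemma 5.1(c), we obtain a box $\mathcal B'\subseteq\mathcal B$ of degree at most $d_0$ with
$$s(\mathcal B')\ge(1-y^{-1/9})s.$$
Its volume $e^x$ satisfies $x=y+O((\log y)^C)$, where the lower bound comes from Lemma 5.1(b).

By the definition of $\kappa$, Lemma 6.1 applies to $\mathcal B'$ with the function $\kappa f$ and with $B=O((\log y)^C)$. It gives
$$\mathcal D(\mathcal B)\ge\mathcal D(\mathcal B')\ge\kappa s\Big(y^{-1/2}+\tfrac{10}{9}\,y^{-11/20}-O(y^{-1/2-1/9})\Big).$$
Since $11/20<1/2+1/9$, the right side exceeds $\kappa sf(y)$ when $y$ is large. This contradicts the choice of $\mathcal B$. ∎

### 6.3. Proof of Theorem 1.8

Take $A=P$. Let $\mathcal B_0$ be the box of Gaussian integers of modulus at most $2N$, and put $B=\log(8N^2/n)$. For every nonzero ideal $\mathfrak q$, the pigeonhole principle gives $s(\mathcal B_0\mathfrak q)\ge n/\mathrm{Nm}\,\mathfrak q$. So the condition on $B$ in Lemma 6.1 holds for all the boxes $\mathcal B_0\mathfrak q$.

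Put $f(y)=y^{-1/2}+B^{1/20}y^{-11/20}$. Define $\kappa$ as before, now minimising over those boxes $\mathcal B_0\mathfrak q$ with $s(\mathcal B_0\mathfrak q)\ge2$. Let $\mathcal B$ be a minimiser, with $s=s(\mathcal B)$ and $y=\log s$. If $y/B$ is large, Lemma 6.1 gives
$$\mathcal D(\mathcal B)\ge\kappa s\Big(y^{-1/2}+\tfrac{10}{9}B^{1/20}y^{-11/20}-O(B^{1/2}/y)\Big)>\kappa sf(y),$$
which is impossible. So $y\ll B$. The Guth–Katz bound $\mathcal D(\mathcal B)\gg s/y$ now gives $\kappa\gg B^{-1/2}$. Therefore
$$D(P)=\mathcal D(\mathcal B_0)\gg\frac{n}{\sqrt{B\log n}}.\qquad∎$$
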